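\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\cP}{\mathcal{P}}
\title{Minimax sample complexity of likelihood-free testing with many hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In likelihood-free hypothesis testing, one must decide which of $M$ unknown, $\eps$-separated distributions produced $m$ observations, given $n$ simulated observations from each. The minimax trade-off between $n$ and $m$ is known for $M=2$, and Gerber and Polyanskiy asked how it depends on $M$. We determine it up to constant factors for all four of their model classes, at every error level $\delta\le1/3$ and for $M$ up to exponential in the effective dimension. For H\"older densities, Gaussian sequences and bounded discrete distributions, a union bound over pairs is optimal. For arbitrary distributions on $k$ symbols it is not: the constraint specific to this class is $n^2m\eps^4\gtrsim k^2\log(\min\{M,2+m/n\}/\delta)$. In particular, for $n=m$ and fixed $\eps,\delta$, choosing among $\exp(k^{1/3})$ hypotheses takes the same order of observations per source as choosing between two. The lower bounds adapt the many-fuzzy-hypotheses method of Liu and Neykov. The upper bound repeatedly pools the simulations of the surviving hypotheses to learn the nuisance structure that they share. For the first three classes, we also find the optimal trade-off at constant error when simulations are allocated sequentially.
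\end{abstract}

\section{Introduction}

Many scientific models are available only through a simulator. One can draw data from the model, but its likelihood cannot be evaluated \cite{cbl}. Inference then consumes two resources, real observations and simulations, and it is natural to ask how far one can be exchanged for the other. The same question arises when a text or a signal must be attributed to one of several sources, each known only through a training sample \cite{ziv,gutman}.

Let $\cP$ be a class of distributions. Call $(P_1,\ldots,P_M)\in\cP^M$ \emph{admissible} if $\TV(P_j,P_l)\ge\eps$ for all $j\ne l$. We observe $n$ draws from each $P_j$ and $m$ further draws, the real data, from $P_i$. All draws are independent. The index $i$ is the target, and the distributions $P_1,\ldots,P_M$ are unknown. A possibly randomized rule $\psi$ has \emph{error at most $\delta$} if $\Pr(\psi\ne i)\le\delta$ for every admissible tuple and every $i$. We consider the four classes of Gerber and Polyanskiy \cite{gp}, each with an effective dimension $k$.
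\begin{itemize}
\item[1.] $\cP_{\rm D}$ consists of all distributions on $[k]=\{1,\ldots,k\}$.
\item[2.] $\cP_{\rm Db}$ consists of the distributions on $[k]$ with all probabilities at most $B/k$.
\item[3.] $\cP_{\rm H}$ consists of the densities on $[0,1]^d$ with $\beta$-H\"older norm at most $B$. Here $k=\eps^{-d/\beta}$.
\item[4.] $\cP_{\rm G}$ consists of the laws $\bigotimes_{x\ge1}N(\mu_x,1)$ with $\sum_xx^{2\alpha}\mu_x^2\le B$. Here $k=\eps^{-1/\alpha}$.
\end{itemize}
The parameters $B>1$, $\alpha,\beta>0$ and $d$ are fixed. We call the last three classes \emph{regular}.

Ziv \cite{ziv} and Gutman \cite{gutman} studied error exponents for a fixed alphabet and a fixed number of sources. Large alphabets with two sources were treated in \cite{kelly,hm}. Gerber and Polyanskiy \cite{gp} described the minimax region of pairs $(n,m)$ for $M=2$. For the regular classes and constant error, it is given by $m\gtrsim\eps^{-2}$, $n\gtrsim\sqrt k/\eps^2$ and $nm\gtrsim k/\eps^4$. Testing is thus possible with far fewer simulations than are needed to learn either distribution. Gerber, Han and Polyanskiy \cite{ghp} obtained the dependence on $\delta$, and Kumar, Pote and Scarlett \cite{kps} recently studied an asymmetric version of the problem. These minimax results concern two hypotheses. The dependence on $M$ is posed as an open problem in \cite{gp}, and to our knowledge it has not been determined. It matters whenever the candidates form a large library of models or a grid of parameter values.

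This paper answers that question. Put
\[
r=\min(n,m),\qquad R=\max(n,m),\qquad M_*=\min\{M,\,2+m/n\},
\]
and, for a constant $\kappa>0$, consider the conditions
\begin{align}
r\eps^2&\ge\kappa\log(M/\delta),\label{c1}\\
nr\eps^4&\ge\kappa\,k\log(M/\delta),\label{c2}\\
n^2m\eps^4&\ge\kappa\,k^2\log(M_*/\delta).\label{c3}
\end{align}
Up to the value of $\kappa$, conditions \eqref{c1}--\eqref{c2} are necessary and sufficient for the regular classes, and \eqref{c1}--\eqref{c3} are necessary and sufficient for $\cP_{\rm D}$. Running an optimal binary test at level $\delta/M$ on every pair requires \eqref{c3} with $M$ in place of $M_*$. For the regular classes, the new result is therefore the lower bound. For $\cP_{\rm D}$ both bounds are new, and the gain over the pairwise bound can be polynomial in $k$.

The lower bounds use an idea that Liu and Neykov \cite{ln} introduced for estimating treatment effects in the supremum norm. Each member of a large family of hypotheses is replaced by a mixture over nuisance parameters that leaves the target fixed. Each mixture is then compared with one baseline mixture, through a $\chi^2$ bound that counts only the parts of the data on which the two differ. Here the target is the index and the nuisance is the whole tuple of simulators. Section~\ref{sec:lower} carries out this construction. It also explains $M_*$: a nuisance that masks many hypotheses is shared by them, so their combined simulations reveal it. Section~\ref{sec:upper} turns this observation into a procedure, and ends with the sequential version of the problem.

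Throughout, $L=\log(M/\delta)$, $M\ge2$ and $0<\delta\le1/3$. We write $\TV$, $\KL$ and $\chi^2$ for total variation distance and the two divergences, and $\Poi(\lambda)$ for the Poisson law. The H\"older norm is the largest supremum norm of a derivative of order at most $\lceil\beta\rceil-1$, plus the largest H\"older constant of exponent $\beta-\lceil\beta\rceil+1$ of a derivative of that order. The notation $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means that both $a\lesssim b$ and $b\lesssim a$ hold. Constants may depend on $B,\alpha,\beta,d$ and on nothing else. For $\cP_{\rm D}$ they are universal.

\section{Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For each of the four classes there are $c_0,c>0$ with the following property. Let $\eps\le c_0$ and $2\le M\le e^{c_0k}$. If some rule has error at most $\delta$, then \eqref{c1} and \eqref{c2} hold with $\kappa=c$. For the class $\cP_{\rm D}$, so does \eqref{c3}.
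\end{theorem}

Some restriction on $M$ is needed for admissible tuples to exist. The logarithm of the packing number is of order $k$ for $\cP_{\rm H}$ and $\cP_{\rm G}$, and at most of order $k\log(1/\eps)$ for the discrete classes.

\subsection{Many fuzzy hypotheses with several sources}

The testing bound of \cite[Theorem 3]{ln} is designed for constant error. Their divergence bound, which builds on \cite{robins}, assumes a bounded expected number of observations in each cell. We need small errors, several sources and unrestricted cell counts, so we prove versions of both tools. The first is a variant of the classical multiple-hypothesis bounds in \cite[Chapter 2]{tsybakov}.

\begin{lemma}\label{lem:fuzzy}
Let $\bar P_1,\ldots,\bar P_J$ be probability measures, $J\ge2$. Suppose that a rule $\psi$ satisfies $\bar P_i(\psi\ne i)\le\delta'\le2/5$ for every $i$. Then
\[
\log(J/\delta')\lesssim\max_i\KL(\bar P_i,\bar P_1).
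\]
If $\bar P_i=\bigotimes_x\bar P_{i,x}$ for all $i$, then $\KL(\bar P_i,\bar P_1)\le\sum_x\chi^2(\bar P_{i,x},\bar P_{1,x})$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:fuzzy}.
\end{proof}

We next describe one cell. Each source has a parameter $\sigma\in\{-1,0,1\}$ in that cell. Let $\nu$ be the law of the cell data of one simulator when $\sigma=0$, and let $\ell_\sigma$ be the likelihood ratio with respect to $\nu$. Define $\nu'$ and $\ell'_\sigma$ likewise for the real data. In all our constructions,
\begin{equation}\label{gram}
\ell_0=\ell_0'=1,\qquad
\int\ell_\sigma\ell_{\sigma'}\,d\nu=e^{u\sigma\sigma'},\qquad
\int\ell'_\sigma\ell'_{\sigma'}\,d\nu'=e^{v\sigma\sigma'},\qquad
\frac vu=\frac mn .
\end{equation}
A \emph{random sign} equals $0$ with probability $1/2$ and each of $\pm1$ with probability $1/4$. Under hypothesis $i$, the real data have the same parameter as simulator $i$. We use one of two priors.
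\begin{itemize}
\item[A.] If $m\le n$, all $J$ simulators receive independent random signs.
\item[B.] If $m>n$, simulator $i$ receives $0$ and the others receive independent random signs.
\end{itemize}
Write $\bar\ell=\E\ell_\sigma$ and $\bar\ell'=\E\ell'_\sigma$ for a random sign $\sigma$. With respect to $\nu_*=\nu^{\otimes J}\otimes\nu'$, the cell data $(y_1,\ldots,y_J,z)$ have density $F_i$ under hypothesis $i$, where
\begin{align*}
\text{A:}&\quad F_i=\E\{\ell_\sigma(y_i)\ell'_\sigma(z)\}\prod_{j\ne i}\bar\ell(y_j),
&F_0&=\bar\ell'(z)\prod_j\bar\ell(y_j),\\
\text{B:}&\quad F_i=\prod_{j\ne i}\bar\ell(y_j),
&F_0&=\prod_j\bar\ell(y_j).
\end{align*}
The auxiliary density $F_0$ describes real data that are unrelated to every simulator.

\begin{lemma}\label{lem:cell}
If \eqref{gram} holds with $u\le1$, then for every $i\in[J]$,
\[
\chi^2(F_i,F_1)+\chi^2(F_i,F_0)\lesssim u\min(u,v),\qquad
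\int(F_i-F_1)^2\,d\nu_*\lesssim e^{Ju}\,u\min(u,v).
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:cell}.
\end{proof}

The first bound does not depend on $J$, because the mixtures being compared differ in at most two simulators.

\subsection{Minimax lower bounds for the four classes}\label{sec:construction}

We begin with the regular classes. Put $a=16\eps$. For $\sigma\in\{-1,0,1\}^K$, define $P_\sigma$ by the usual perturbations.
\begin{itemize}
\item For $\cP_{\rm Db}$, let $K=\lfloor k/2\rfloor$. Label $2K$ symbols by $(x,\pm)$ with $x\in[K]$, and give them probabilities $(1\pm a\sigma_x)/(2K)$.
\item For $\cP_{\rm H}$, divide $[0,1]^d$ into $K=b^{-d}$ cubes of side $b$ with lower corners $t_x$. Use the density $1+a\sum_x\sigma_x\zeta((t-t_x)/b)$, where $\zeta\in C_c^\infty((0,1)^d)$ has $\int\zeta=0$ and $\int|\zeta|=1$. Its H\"older norm is at most $1+O(ab^{-\beta})$, so we may take $b\asymp\eps^{1/\beta}$.
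\item For $\cP_{\rm G}$, let $K=\lfloor(B/a^2)^{1/(2\alpha)}\rfloor$. Put $\mu_x=a\sigma_x/\sqrt K$ for $x\le K$, and $\mu_x=0$ otherwise.
\end{itemize}
When $c_0$ is small, $\eps$ is small and $k$ is large. In each case we then have $K\asymp k$, $P_\sigma\in\cP$ and $\KL(P_\sigma,P_{\sigma'})\lesssim\eps^2$. Moreover, $\TV(P_\sigma,P_{\sigma'})\ge\eps$ whenever $\sigma$ and $\sigma'$ differ in at least $K/8$ coordinates.

Suppose that $M$ random vectors are drawn independently across coordinates, and that each pair differs in each coordinate with probability at least $1/4$. Hoeffding's inequality gives
\begin{equation}\label{packing}
\Pr(\text{some pair differs in fewer than $K/8$ coordinates})\le M^2e^{-K/32}.
\end{equation}
For small $c_0$, the right side is at most $1/100$.

\begin{proposition}\label{prop:regular}
Theorem~\ref{thm:lower} holds for the regular classes.
\end{proposition}
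\begin{proof}
By \eqref{packing}, we can fix an admissible tuple $(P_{\sigma^{(1)}},\ldots,P_{\sigma^{(M)}})$. First let hypothesis $i$ consist of this tuple and the index $i$. Its divergence from hypothesis $1$ is $O(m\eps^2)$. Next let hypothesis $i$ consist of the tuple with entries $1$ and $i$ exchanged, and the index $i$. The law of the real data is now the same for all $i$, and the divergence is $O(n\eps^2)$. Lemma~\ref{lem:fuzzy}, applied to both families, proves \eqref{c1}. Its constant is unaffected by decreasing $c_0$. Since $\eps\le c_0$, we may assume from now on that
\begin{equation}\label{large-r}
r\ge100L .
\end{equation}

If $L>K/200$, then $nr\eps^4\ge(r\eps^2)^2\gtrsim L^2\gtrsim kL$, which is \eqref{c2}. Assume therefore that $L\le K/200$. The bound in \eqref{packing} is then at most $\delta/10$.

For $\cP_{\rm Db}$ and $\cP_{\rm H}$, replace the sample sizes by independent $\Poi(2n)$ and $\Poi(2m)$ variables. The original rule can still be applied unless one of the samples is too short. By \eqref{large-r}, this has probability at most $(M+1)e^{-r/4}\le\delta/20$. The data in the $K$ pairs of symbols, or in the $K$ cubes, are now independent. The likelihood formula for Poisson processes gives \eqref{gram} with $u=2na^2/K$ and $u=2na^2\int\zeta^2/K$, respectively. For $\cP_{\rm G}$ we keep the sample sizes fixed. The cells are the first $K$ coordinates, the remaining coordinates are ancillary, and $u=na^2/K$. In all cases $u\asymp n\eps^2/k$.

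If $u>1$, then $n\eps^2\gtrsim k$, and \eqref{c2} follows from \eqref{c1}. Otherwise take $J=M$ and use prior A or B independently in the $K$ cells. Let $\bar P_i$ be the resulting mixture under hypothesis $i$. By \eqref{packing}, the random tuple is admissible with probability at least $1-\delta/10$. The rule therefore errs under $\bar P_i$ with probability at most $6\delta/5\le2/5$. Lemmas~\ref{lem:fuzzy} and~\ref{lem:cell} yield
\[
L\lesssim Ku\min(u,v)\asymp nr\eps^4/k .\qedhere
\]
\end{proof}

For $\cP_{\rm D}$, we hide the informative symbols among heavier, uninformative ones. This device comes from lower bounds for two-sample testing \cite{batu,cdvv,bv}. Here the heavy symbols must stay hidden in the union of all the samples, which limits the number of hypotheses that can share them.

\begin{proposition}\label{prop:heavy}
Theorem~\ref{thm:lower} holds for $\cP_{\rm D}$.
\end{proposition}
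\begin{proof}
Conditions \eqref{c1}, \eqref{c2} and \eqref{large-r} follow from the subclass $\cP_{\rm Db}$ with $B=2$. Now put $K=\lfloor k/5\rfloor$. Since $n^2m=nrR$, condition \eqref{c3} follows from \eqref{c2} whenever $R\gtrsim k$. By \eqref{large-r}, we may thus assume $R\le K/2$ and $L\le K/200$. Set
\[
J=\lfloor M_*\rfloor,\qquad a=64\eps\le1,\qquad\pi=R/K\le1/2 .
\]

The first $J$ distributions live on $K$ pairs $(x,\pm)$ and one extra symbol. The other $M-J$ are fixed, $\eps$-separated distributions on $2K$ further symbols. They exist by \eqref{packing}, and their samples have the same law under all hypotheses. Declare each pair \emph{heavy} with probability $\pi$ and \emph{light} otherwise, independently. This choice is common to all $J$ sources. Independently, draw signs $\sigma_{jx}$ from prior A or B. Source $j$ assigns
\begin{itemize}
\item mass $1/(2R)$ to each symbol of a heavy pair,
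\item mass $a(1\pm\sigma_{jx})/(2K)$ to the symbol $(x,\pm)$ of a light pair,
\item mass $1$ to the extra symbol.
\end{itemize}
The total mass is the same for all $j\le J$ and is at least $1$. Let $P_j$ be the normalized measure.

Except with probability $e^{-R/3}$, there are at most $2R$ heavy pairs, and then the total mass is at most $4$. For $j\ne l$, a pair is light and has $\sigma_{jx}\ne\sigma_{lx}$ with probability at least $1/4$. As in \eqref{packing}, there are at least $K/8$ such pairs for all $j\ne l$, except with probability $\delta/10$. On these two events, $\TV(P_j,P_l)\ge a/64=\eps$.

Observe Poisson counts whose means are $2n$ times the unnormalized masses for the simulators, and $2m$ times these masses for the real data. In random order, the observed symbols are independent draws from the normalized laws. Some sample is too short with probability at most $(J+1)e^{-r/4}$. By \eqref{large-r}, we again obtain a rule with error at most $6\delta/5$ under each mixture. These mixtures are products over the pairs, apart from a common factor.

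The law of one pair under hypothesis $i$ is
\[
\bar P_{i,x}=\pi\Lambda+(1-\pi)F_i\,\nu_* ,
\]
where $\Lambda$ is the law of the counts of a heavy pair. For a light pair with counts $N_+,N_-$ from one source, the likelihood ratio is $(1+\sigma)^{N_+}(1-\sigma)^{N_-}$. Thus \eqref{gram} holds with $u=2na/K\le1$.

Let $N$ be the total count of the pair over the $J$ simulators and the real data. Random signs have mean zero, so $F_i=F_1=1$ when $N\le1$. Under $\Lambda$, the mean of $N$ is $2(nJ+m)/R\le8$, because $J\le2+m/n$. Each Poisson mean under $\nu_*$ is $a\pi$ times its value under $\Lambda$. Hence $Ju\le8$ and
\[
\frac{d\nu_*}{d\Lambda}\le e^8(a\pi)^N\le e^8(a\pi)^2\qquad\text{on }\{N\ge2\}.
\]
Using $\bar P_{1,x}\ge\pi\Lambda$ and Lemma~\ref{lem:cell}, we get
\[
\chi^2(\bar P_{i,x},\bar P_{1,x})
\le\frac1\pi\int(F_i-F_1)^2\frac{d\nu_*}{d\Lambda}\,d\nu_*
\lesssim a^2\pi\,u\min(u,v)\asymp\frac{nrR\,\eps^4}{K^3}.
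\]
Summing over the $K$ pairs and applying Lemma~\ref{lem:fuzzy} gives $\log(J/\delta)\lesssim n^2m\eps^4/k^2$. This is \eqref{c3}.
\end{proof}

Propositions~\ref{prop:regular} and~\ref{prop:heavy} together prove Theorem~\ref{thm:lower}.

\section{Upper Bound}\label{sec:upper}

Section~\ref{sec:round} defines a round of elimination for discrete distributions. One round suffices for bounded distributions, and Section~\ref{sec:regular} treats the regular classes. Section~\ref{sec:pool} combines several rounds with pooling to handle $\cP_{\rm D}$. We do not assume separation in these three subsections. A rule \emph{succeeds} if it returns $j$ with $\TV(P_j,P_i)<\eps$, which for an admissible tuple means $j=i$.

\subsection{Proposed test and error bound}\label{sec:round}

Let $p_1,\ldots,p_M$ be probability vectors on $[k]$, and let $q=p_i$. A \emph{batch of intensity $\lambda$} from $p$ is a vector of independent counts with laws $\Poi(\lambda p(x))$. Our procedures use independent batches of total intensity at most $3n$ from each simulator and $3m$ from the real source. These can be formed from $6n$ and $6m$ observations, except with probability $(M+1)e^{-r}$. Under \eqref{c1} with large $\kappa$, this is at most $\delta/4$. Dividing $n$ and $m$ by $6$ changes only the constant in \eqref{c1}--\eqref{c3}. It is therefore enough to work with batches, allow real $n$ and $m$, and bound the failure probability by $3\delta/4$.

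For weights $w:[k]\to(0,1]$, define
\[
D_w(p,q)=\sum_xw(x)\frac{n\{p(x)-q(x)\}^2}{1+n\{p(x)+q(x)\}},\qquad
h(y)=\min(ny^2,1/n).
\]
The quantity $D_w(p,q)$ measures the signal of our test, and $\sum_xw^2h(p+q)$ measures its noise. We omit the argument $x$ inside such sums.

A \emph{round} has a candidate set $S\subseteq[M]$, weights $w$, a sample fraction $\phi\in(0,1]$, levels $0<\gamma\le V$, and a threshold $\tau$. Put $\theta=c_1\phi^2\gamma/V$, where $c_1\le1/2$ is a universal constant. For each $j\in S$, take two fresh batches $A_j,A_j'$ of intensity $\phi n$. Take also a fresh batch $Z$ of intensity $\phi m$ from the real source. For distinct $l,j\in S$, with $0/0=0$, let
\[
f_{lj}=\theta w\,\frac{A_l-A_j}{A_l+A_j},\qquad
W_{lj}=\frac rm\sum_xZ\log(1+f_{lj})+\frac rn\sum_xA_j'\log(1-f_{lj}).
\]
The round removes, simultaneously, every $j$ with $\max_{l\ne j}W_{lj}>\tau$. Learning a contrast on one part of the simulations and evaluating it on another follows \cite{ghp}. The logarithmic score is in the spirit of testing by betting \cite{sr}.

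\begin{proposition}\label{prop:round}
There are universal $c_1,c_2>0$ such that the following holds whenever $i\in S$.
\begin{itemize}
\item[1.] The index $i$ is removed with probability at most $|S|e^{-\tau}$.
\item[2.] If $j\in S$ satisfies $D_w(p_j,q)\ge\gamma$ and $\sum_xw^2h(p_j+q)\le V$, then $j$ is retained with probability at most $\exp(\tau-c_2\phi^4r\gamma^2/V)$.
\end{itemize}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:round}.
\end{proof}

By the Cauchy--Schwarz inequality, $\TV(p,q)\ge\eps$ implies
\begin{equation}\label{cs}
D_w(p,q)\ge\frac{4n\eps^2}{\sum_x\{1+n(p+q)\}/w}.
\end{equation}

\subsection{Regular classes}\label{sec:regular}

The next result can also be deduced from the binary tests of \cite{ghp}. We include a proof because it is short.

\begin{proposition}\label{prop:one}
Suppose \eqref{c1} and \eqref{c2} hold with $\kappa$ large enough. For each regular class, and for $\cP_{\rm D}$ when $n\ge k$, some rule succeeds with probability at least $1-3\delta/4$.
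\end{proposition}
\begin{proof}
For the discrete classes, run one round with $S=[M]$, $w\equiv1$, $\phi=1$ and $\tau=\log(4M/\delta)$, and return any survivor. By \eqref{cs}, $\TV(p_j,q)\ge\eps$ implies $D_w(p_j,q)\ge\gamma:=\eps^2\min(1,n/k)$.

If $n\ge k$, then $\sum_xh(p_j+q)\le k/n$, and we take $V=\max(k/n,\eps^2)$. If $n<k$ and the class is $\cP_{\rm Db}$, then $\sum_xh(p_j+q)\le4Bn/k=:V$. In both cases
\[
r\gamma^2/V\gtrsim\min(r\eps^2,\,nr\eps^4/k)\ge\kappa L .
\]
Thus $c_2r\gamma^2/V\ge2\tau$ for large $\kappa$. By Proposition~\ref{prop:round}, the failure probability is at most $2Me^{-\tau}=\delta/2$. The classes $\cP_{\rm H}$ and $\cP_{\rm G}$ are treated in Appendix~\ref{app:smooth}.
\end{proof}

\subsection{Unrestricted discrete distributions}\label{sec:pool}

Now let $n<k$. Symbols of probability about $1/n$ can make the noise of order one, far above the value $n/k$ for bounded distributions. The flattening method of Diakonikolas and Kane \cite{dk} reduces such noise by discounting the symbols seen in an auxiliary sample. We obtain a larger auxiliary sample by pooling all the surviving simulators. This helps only if the survivors are close to $q$, and showing that they are close requires small noise. We resolve this circularity by alternating the two steps.

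Put $\gamma_0=n\eps^2/(2k)$, and let $T$ be the least positive integer with $64^T\gamma_0\ge2$. Start with $S=[M]$ and a count vector $H\equiv0$. At all times the weights are
\[
w(x)=\max\Bigl\{\frac nk,\ \frac1{1+H(x)}\Bigr\}.
\]
For $t=T,T-1,\ldots,1$, let $\phi=2^{-t}$ and $J=|S|$. Stop if $J\le1$, and otherwise perform two steps.
\begin{itemize}
\item[1.] \emph{Pool.} Merge a fresh batch of intensity $\phi n$ from each $j\in S$ and a fresh real batch of intensity $\phi m$. Keep each observation independently with probability $\min\{1,k/(nJ+m)\}$. Add the retained counts $H^{\rm new}$ to $H$, and update $w$.
\item[2.] \emph{Eliminate.} With $N=\phi\min(k,nJ+m)$, run a round with
\[
\gamma=64^{t-1}\gamma_0,\qquad V=1536\,(n/N+64\gamma),\qquad\tau=\log(2^{t+3}J/\delta).
\]
\end{itemize}
Finally, return any survivor. Given the past, $H^{\rm new}$ is a batch of intensity $N$ from
\[
\bar p=\frac{n\sum_{j\in S}p_j+mq}{nJ+m}.
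\]
Because the counts accumulate, the weights never increase. An upper bound on $D_w(p_j,q)$ from one round therefore remains valid in all later rounds. The next proposition converts such bounds into a bound on the noise.

\begin{proposition}\label{prop:noise}
Assume \eqref{c2} with $\kappa\ge1$. Suppose that $D_w(p_j,q)\le64^t\gamma_0$ for all $j\in S$ before stage $t$. Then, with conditional probability at least $1-e^{-\tau}$, the updated weights satisfy $\sum_xw^2h(p_j+q)\le V$ for all $j\in S$.
\end{proposition}
\begin{proof}
For $y,z\ge0$ we have
\begin{equation}\label{hineq}
h(y+z)\le16\,h(\min(y,z))+\frac{8n(y-z)^2}{1+n(y+z)}.
\end{equation}
Indeed, if $|y-z|\le(y+z)/2$, then $y+z\le4\min(y,z)$ and the first term suffices. Otherwise the second term is at least $2n(y+z)^2/\{1+n(y+z)\}\ge h(y+z)$.

Apply \eqref{hineq} to $(p_j,q)$. Then use $h(q)\le h(\bar p+q)$ and apply it to $(\bar p,q)$. Since $w^2\le w$,
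\begin{equation}\label{self}
\sum_xw^2h(p_j+q)\le256\sum_xw^2h(\bar p)+128D_w(\bar p,q)+8D_w(p_j,q).
\end{equation}
The map $p\mapsto D_w(p,q)$ is convex, because $(y,z)\mapsto y^2/z$ is convex for $z>0$. The last two terms are therefore at most $136\cdot64\gamma$ in total.

For the first term, let $U_x=nh(\bar p(x))/\{1+H^{\rm new}(x)\}^2$. These variables are conditionally independent and lie in $[0,1]$. Since $\E\{1+\Poi(\lambda)\}^{-1}\le1/\lambda$, we have $\sum_x\E U_x\le n^2/N$. The bound $\E e^{U_x}\le e^{2\E U_x}$ and Markov's inequality give
\[
\sum_xU_x\le2n^2/N+\tau
\]
with probability at least $1-e^{-\tau}$. Also,
\begin{equation}\label{tau}
\tau\le(t+4)\log(J/\delta)\le3\phi^{-1}\log(J/\delta).
\end{equation}
Condition \eqref{c2} implies $L\le n^2/k$, so $\tau\le3n^2/(\phi k)\le3n^2/N$. Finally, $h(y)\le y$ gives $\sum_xh(\bar p)\le1$. Hence
\[
\sum_xw^2h(\bar p)\le\Bigl(\frac nk\Bigr)^2+\frac1n\sum_xU_x\le\frac{6n}N .
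\]
Substitution in \eqref{self} completes the proof.
\end{proof}

\begin{proposition}\label{prop:pool}
Suppose $n<k$ and \eqref{c1}--\eqref{c3} hold with $\kappa$ large enough. Then the procedure succeeds on $\cP_{\rm D}$ with probability at least $1-3\delta/4$.
\end{proposition}
\begin{proof}
We first show that the size of the pool compensates for the number of survivors:
\begin{equation}\label{balance}
\frac{nr\eps^4\min(k,nJ+m)}{k^2}\ge\kappa\log(J/\delta),\qquad2\le J\le M .
\end{equation}
If $nJ+m\ge k$, this follows from \eqref{c2}. Otherwise, by \eqref{c3} and $nrR=n^2m$, the left side is at least $\kappa\log(M_*/\delta)(nJ+m)/R$. This suffices when $J\le M_*$. If $J>M_*$, then $M_*=2+m/n\ge R/n$. The ratio $y=J/M_*$ then satisfies $1<y\le nJ/R$, and
\[
\log(J/\delta)=\log(M_*/\delta)+\log y\le y\log(M_*/\delta).
\]
This proves \eqref{balance}.

At stage $t$ we have $\gamma=\phi^{-6}\gamma_0/64$. By \eqref{balance} and \eqref{c2},
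\[
\frac{r\gamma^2N}{n}\gtrsim\kappa\phi^{-11}\log(J/\delta),\qquad
r\gamma\gtrsim\kappa\phi^{-6}\log(J/\delta).
\]
Consequently $\phi^4r\gamma^2/V\gtrsim\kappa\phi^{-2}\log(J/\delta)$. In view of \eqref{tau}, a large universal $\kappa$ ensures, at every stage, that
\begin{equation}\label{power}
c_2\phi^4r\gamma^2/V\ge2\tau .
\end{equation}

We now argue by downward induction on $t$. Suppose that before stage $t$,
\[
i\in S\qquad\text{and}\qquad\max_{j\in S}D_w(p_j,q)\le64^t\gamma_0 .
\]
This holds for $t=T$, since $D_w\le2$. Apply Proposition~\ref{prop:noise} to the pooling step. Then condition on the new weights and apply Proposition~\ref{prop:round} with \eqref{power}. Except with probability $(2J+1)e^{-\tau}\le3\delta2^{-t-3}$, the index $i$ survives and every survivor has $D_w(p_j,q)<64^{t-1}\gamma_0$. These failure probabilities sum to at most $3\delta/8$. Outside their union, the procedure either stops early with $S=\{i\}$, or ends with $i\in S$ and $D_w(p_j,q)<\gamma_0$ for all $j\in S$.

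It remains to check that the weights have not become too small. Given the past, stage $t$ adds a Poisson number of observations to $H$, with mean at most $2^{-t}k$. Iterated conditioning gives $\E\,2^{\sum_xH(x)}\le e^k$. Thus $\sum_xH(x)\le2k$ except with probability $(e/4)^k$, which is at most $\delta/4$ because $k>n\ge\kappa L$. On this event, the bounds $1/w\le1+H$ and $n/w\le k$ give
\[
\sum_x\frac{1+n(p_j+q)}w\le3k+2k .
\]
By \eqref{cs}, every $j$ with $\TV(p_j,q)\ge\eps$ has $D_w(p_j,q)\ge4n\eps^2/(5k)>\gamma_0$. No such $j$ is among the survivors.
\end{proof}

\subsection{Main results and discussion}

Propositions~\ref{prop:one} and~\ref{prop:pool}, with the reduction to batches in Section~\ref{sec:round}, prove the converse of Theorem~\ref{thm:lower}.

\begin{theorem}\label{thm:upper}
For each of the four classes there is a constant $C$ such that the following holds for all $M\ge2$ and $\eps\in(0,1)$. Suppose \eqref{c1} and \eqref{c2} hold with $\kappa=C$, and for $\cP_{\rm D}$ suppose that \eqref{c3} does too. Then some rule $\psi$ satisfies
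\[
\Pr\{\TV(P_\psi,P_i)\ge\eps\}\le\delta
\]
for all $P_1,\ldots,P_M\in\cP$ and all $i$. In particular, it has error at most $\delta$.
\end{theorem}

Theorems~\ref{thm:lower} and~\ref{thm:upper} determine the minimax region up to constant factors. When $n=m$, the sample complexity of $\cP_{\rm D}$ is
\[
n\asymp\frac{k^{2/3}\log^{1/3}(1/\delta)}{\eps^{4/3}}
+\frac{\sqrt{k\log(M/\delta)}+\log(M/\delta)}{\eps^2}.
\]
For $M=2$ this agrees with the complexity of two-sample testing \cite{dgkpp}. The first term does not involve $M$, and at constant error it dominates whenever $\log M\lesssim k^{1/3}\eps^{4/3}$. For fixed $\eps$ and $\log M\asymp k^{1/3}$, the optimal order is $k^{2/3}$, whereas the union bound over optimal binary tests gives $k^{7/9}$. For $m>n$, the number of hypotheses enters \eqref{c3} until $M$ reaches about $m/n$. That is the point at which the combined simulations outnumber the real observations.

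So far every simulator has received the same budget. A \emph{sequential rule} sees the real data and makes at most $Mn$ simulator calls in total, choosing each simulator in the light of all earlier outputs. For the regular classes, this removes $\log M$ from the trade-off, but not from the minimum amount of real data.

\begin{theorem}\label{thm:seq}
For each regular class there are $c_0,c,C>0$ such that the following holds for $\eps\le c_0$ and $2\le M\le e^{c_0k}$. A sequential rule with error at most $1/3$ exists if
\[
m\eps^2\ge\kappa\log M\qquad\text{and}\qquad nr\eps^4\ge\kappa k
\]
hold with $\kappa=C$, and only if they hold with $\kappa=c$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:seq}.
\end{proof}

\section{Conclusion}

We have determined how the number of hypotheses enters the minimax trade-off between simulations and real observations. For the regular classes, $M$ hypotheses at error $\delta$ cost as much as two hypotheses at error $\delta/M$. For unrestricted discrete distributions, the extra difficulty comes from heavy symbols that the hypotheses share, and it stops growing once $M$ exceeds about $2+m/n$. The same comparison between $nJ$ and $m$ limits the fuzzy-hypothesis construction and makes the pooled procedure work.

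Several related questions are not treated here. Our lower bound stops at $\log M=c_0k$, although the discrete classes contain larger separated families when $\eps$ is small. Theorem~\ref{thm:seq} does not cover $\cP_{\rm D}$ or small $\delta$. We have also assumed throughout that one simulator describes the real data exactly.

\appendix
\section{Proofs for the Lower Bound}

\subsection{Proof for Lemma~\ref{lem:fuzzy}}\label{app:fuzzy}
Some $i\in\{2,\ldots,J\}$ has $\bar P_1(\psi=i)\le\delta'/(J-1)$, while $\bar P_i(\psi=i)\ge3/5$. Data processing for the event $\{\psi=i\}$ and Pinsker's inequality give
\[
\KL(\bar P_i,\bar P_1)\ge\max\Bigl\{\frac35\log\frac{J-1}{\delta'}-\log2,\ \frac2{25}\Bigr\}\gtrsim\log\frac J{\delta'}.
\]
The last assertion follows because $\KL$ is additive over products and $\KL\le\chi^2$.\qed

\subsection{Proof for Lemma~\ref{lem:cell}}\label{app:cell}
All norms are $L_2$ norms for the relevant reference measure. We can write
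\[
F_i-F_0=G(y_i,z)\prod_{j\ne i}\bar\ell(y_j).
\]
Let $\sigma,\sigma'$ be independent random signs. Under prior A,
\[
G(y,z)=\tfrac12\E\bigl[\{\ell_\sigma(y)-\ell_{\sigma'}(y)\}\{\ell'_\sigma(z)-\ell'_{\sigma'}(z)\}\bigr].
\]
Here $v\le u\le1$. By \eqref{gram}, $\|\ell_\sigma-1\|^2\le e^u-1\le2u$, and likewise $\|\ell'_\sigma-1\|^2\le2v$. The triangle inequality gives $\|G\|^2\le16uv$. Under prior B, $G=1-\bar\ell$. Since
\[
\|\bar\ell\|^2=\E e^{u\sigma\sigma'}=1+\tfrac14(\cosh u-1)\le1+u^2\le e^u,
\]
we have $\|G\|^2\le u^2$. In both cases $\|F_i-F_0\|^2\le16e^{Ju}u\min(u,v)$. The second claim follows by the triangle inequality.

For the first claim, the factors $\bar\ell(y_j)$ with $j\notin\{1,i\}$ are common to $F_0$, $F_1$ and $F_i$. They cancel from the divergences, so we may take $J=2$. Each remaining factor is at least $1/2$, because a random sign vanishes with probability $1/2$. Thus $F_0,F_1\ge1/8$, and each $\chi^2$ divergence is at most $8$ times the corresponding squared norm.\qed

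\section{Proofs for the Upper Bound}

\subsection{Proof for Proposition~\ref{prop:round}}\label{app:round}
We first bound the contribution of one symbol.

\begin{lemma}\label{lem:mgf}
Let $\lambda\ge0$ and $\rho\in[-1,1]$. Let $A_\pm$ be independent with laws $\Poi(\lambda(1\pm\rho)/2)$, and put $Y=(A_+-A_-)/(A_++A_-)$, with $0/0=0$. There are universal constants $\theta_0\in(0,1/2]$ and $C_1$ such that, for $0\le\vartheta\le\theta_0$,
\[
\log\E\exp\{\lambda\vartheta(2\vartheta Y^2-\rho Y)\}
\le-\frac{\vartheta\rho^2\lambda^2}{2(1+\lambda)}+C_1\vartheta^2\min(\lambda^2,1).
\]
\end{lemma}
\begin{proof}
Given $N=A_++A_-\ge1$, the variable $Y$ is an average of $N$ independent $\pm1$ variables with mean $\rho$. Hence $\E Y=\rho(1-e^{-\lambda})$. We use $1-e^{-\lambda}\ge\lambda/(1+\lambda)$, and write $\Xi$ for the exponent in the statement.

If $\lambda\le1$, then $|\Xi|\le2\lambda\vartheta\le1$ and $\E Y^2\le\Pr(N\ge1)\le\lambda$. The inequality $e^\Xi\le1+\Xi+\Xi^2$ gives
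\[
\log\E e^\Xi\le-\vartheta\rho^2\lambda^2/(1+\lambda)+6\vartheta^2\lambda^2 .
\]

Let $\lambda>1$. For $0\le y\le2$, Hoeffding's inequality, which is trivial when $N=0$, gives
\[
\Pr(|Y-\rho|>y)\le2\E e^{-Ny^2/2}=2\exp\{-\lambda(1-e^{-y^2/2})\}\le2e^{-\lambda y^2/5}.
\]
The probability is zero for $y>2$. Thus $\xi=\sqrt\lambda(Y-\rho)$ is sub-Gaussian with a universal constant. In particular, $\E e^{b(\xi-\E\xi)}\le e^{Cb^2}$ for all real $b$, and $\E e^{b\xi^2}\le e^{Cb}$ for $0\le b\le1/10$. Now
\[
\Xi\le-\lambda\vartheta\rho\,\E Y-\vartheta\rho\sqrt\lambda\,(\xi-\E\xi)+4\vartheta^2\lambda\rho^2+4\vartheta^2\xi^2 .
\]
For small $\theta_0$, the Cauchy--Schwarz inequality yields
\[
\log\E e^\Xi\le-\vartheta\rho^2\lambda^2/(1+\lambda)+C'\vartheta^2(\lambda\rho^2+1).
\]
Since $\lambda\le2\lambda^2/(1+\lambda)$, the claim follows once $\theta_0\le1/(4C')$.
\end{proof}

Take $c_1=\min\{\theta_0,1/(4C_1)\}$. Fix $l\ne j$, and write $f=f_{lj}$, $\Delta=q-p_j$ and $s=q+p_j$. Then $|f|\le1/2$, and $f$ is independent of $(Z,A_j')$. We use the Poisson moment generating function and the inequality $y^b-1\le b(y-1)$ for $y>0$ and $0<b\le1$. This gives
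\[
\log\E(e^{W_{lj}}\mid f)
=\phi m\sum_xq\{(1+f)^{r/m}-1\}+\phi n\sum_xp_j\{(1-f)^{r/n}-1\}
\le\phi r\sum_x\Delta f .
\]
For $j=i$ the right side vanishes. Markov's inequality and a union bound over $l$ prove part 1.

The same calculation, with $(1\pm f)^{-1}\le1\mp f+2f^2$, gives
\[
\log\E(e^{-W_{lj}}\mid f)\le\phi r\sum_x(2sf^2-\Delta f).
\]
Take $l=i$. The summands are independent over $x$, and those with $s=0$ vanish. Each of the others is $r/n$ times the exponent in Lemma~\ref{lem:mgf}, with $\lambda=\phi ns$, $\rho=\Delta/s$ and $\vartheta=\theta w$. Since $r/n\le1$, Jensen's inequality gives $\E e^{(r/n)\Xi}\le(\E e^\Xi)^{r/n}$. Moreover,
\[
\frac{\rho^2\lambda^2}{1+\lambda}\ge\frac{\phi^2n^2\Delta^2}{1+ns},\qquad\min(\lambda^2,1)\le nh(s).
\]
Under the assumptions of part 2, we conclude that
\[
\log\E e^{-W_{ij}}\le-\tfrac12\phi^2r\theta\gamma+C_1r\theta^2V\le-\frac{c_1}4\,\frac{\phi^4r\gamma^2}V .
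\]
If $j$ is retained, then $W_{ij}\le\tau$. Markov's inequality proves part 2 with $c_2=c_1/4$.\qed

\subsection{Proof for Proposition~\ref{prop:one}: H\"older and Gaussian classes}\label{app:smooth}

\paragraph{H\"older densities.}
We reduce to $\cP_{\rm Db}$ by binning, using an $L_1$ form of an approximation inequality of Ingster (see \cite{aps}). Let $g$ be the difference of two densities in $\cP_{\rm H}$, and put $D=\lceil\beta\rceil$. Divide $[0,1]^d$ into cubes of side $b$, and each cube into $D^d$ equal subcubes. On each cube, $g$ is uniformly within $O(b^\beta)$ of a polynomial of degree less than $D$.

Such a polynomial is zero if its integral over every subcube vanishes. In one dimension it would have $D$ distinct roots, and the general case follows by taking tensor products. Equivalence of norms in finite dimension, rescaling and summing over the cubes give
\[
\sum_{\text{subcubes }I}\Bigl|\int_Ig\Bigr|\ge c\int|g|-Cb^\beta .
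\]
Choose $b$ of order $\eps^{1/\beta}$ with a small constant. There are then $k'\asymp k$ subcubes, each of probability at most $B/k'$. Densities at distance at least $\eps$ remain at distance $\gtrsim\eps$ after binning, so the result for $\cP_{\rm Db}$ applies.

\paragraph{Gaussian sequences.}
By Pinsker's inequality, $\TV(P_j,P_i)\ge\eps$ implies that the means are at distance at least $2\eps$. Keep $K\asymp k$ coordinates, with $2\sqrt BK^{-\alpha}\le\eps$. The truncated difference $\Delta$ of the means then has $\|\Delta\|\ge\eps$.

Return the simulator whose sample mean is nearest to that of the real data. Let $e_j$ and $e$ be the errors of these sample means. The squared distance for $j$ minus that for $i$ equals
\[
\|\Delta\|^2+2\langle\Delta,e_j-e\rangle+\langle e_j-e_i,\,e_j+e_i-2e\rangle .
\]
The second term is at most $-\|\Delta\|^2/2$ with probability at most $e^{-r\eps^2/64}$. The two vectors in the third term are independent Gaussians, with coordinate variances $2/n$ and at most $6/r$. Its moment generating function at $y$ is therefore at most $\{1-12y^2/(nr)\}^{-K/2}$ for $12y^2<nr$. So it is at most $-\eps^2/2$ with probability at most $\exp\{-c\min(nr\eps^4/K,\sqrt{nr}\,\eps^2)\}$. A union bound over $j$, with \eqref{c1} and \eqref{c2}, finishes the proof.\qed

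\section{Proof for Theorem~\ref{thm:seq}}\label{app:seq}

\paragraph{Necessity.}
Give each simulator a list of $Mn$ outputs, which the rule reads in order. In the first family in the proof of Proposition~\ref{prop:regular}, the law of these lists does not depend on the hypothesis. Hence $m\eps^2\gtrsim\log M$, and $m$ is large when $c_0$ is small. If $M<100$, the second condition follows from Theorem~\ref{thm:lower} with $100n$ in place of $n$.

Let $M\ge100$. Use the mixtures of Proposition~\ref{prop:regular}, with the prior and $u$ determined by the sample sizes $(100n,m)$. If $u>1$, then $n\eps^2\gtrsim k$ and $r\eps^2\gtrsim1$, and we are done. Otherwise let $\bar P_0$ be the mixture corresponding to $F_0$. Under it, all simulators have independent random signs. The real data have independent random signs under prior A, and zero signs under prior B.

Let $N_i$ be the number of calls to simulator $i$, and let $E_i=\{\psi\ne i,\ N_i\le100n\}$. Since $\sum_iN_i\le Mn$, we have $\sum_i\bar P_0(E_i^c)\le1+M/100$. Thus $\bar P_0(E_i)\ge0.98$ for some $i$. On the other hand, \eqref{packing} gives $\bar P_i(E_i)\le1/3+1/100$.

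Apart from the rule's own randomness, $E_i$ is determined by the real data, the first $100n$ outputs of simulator $i$, and the other lists. Under both $\bar P_0$ and $\bar P_i$, the other lists have the same law and are independent of the first two items. The two laws of those items are therefore at total variation distance at least $0.6$. Passing to Poisson sample sizes, where needed, loses at most $2(e^{-25n}+e^{-m/4})\le0.1$. Pinsker's inequality and Lemma~\ref{lem:cell} now give
\[
1\lesssim K\chi^2(F_i,F_0)\lesssim nr\eps^4/k .
\]

\paragraph{Sufficiency.}
After adjusting $C$, it is enough to use $O(Mn)$ calls and $O(m)$ real observations. Bin or truncate as in Appendix~\ref{app:smooth}. Represent a symbol from an alphabet of size $k'$ by $\sqrt{k'}$ times its indicator vector. Each observation is then a vector of dimension $O(k)$ whose covariance has operator norm $O(1)$. The means of distinct hypotheses are at distance $\gtrsim\eps$.

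We run $t_0=\lceil\log_2\log M\rceil$ stages of sequential halving \cite{kks}. At stage $t$, take two fresh sample means $\bar X_j,\bar X_j'$ from each survivor, each of size $n_t=\lceil2^{t/2}n\rceil$. Take also a fresh real sample mean $\bar Z$ of size $m_t=\lceil2^{-t/4}m\rceil$. Keep the $\lceil|S|/2\rceil$ members of the current set $S$ with the smallest scores
\[
Q_j=\langle\bar X_j-\bar Z,\ \bar X_j'-\bar Z\rangle .
\]
With $\Delta$ the difference of the means and $e_j,e_j',e$ the sampling errors,
\[
Q_j-Q_i=\|\Delta\|^2+\langle\Delta,e_j+e_j'-2e\rangle+\langle e_j,e_j'\rangle-\langle e_i,e_i'\rangle-\langle e_j+e_j'-e_i-e_i',e\rangle .
\]
Put $r_t=\min(n_t,m_t)$. This difference has mean $\|\Delta\|^2$ and variance $O(\|\Delta\|^2/r_t+k/(n_tr_t))$. The index $i$ is dropped only if at least $|S|/2$ others have $Q_j\le Q_i$. By the inequalities of Chebyshev and Markov, the probability that this ever happens is at most a constant times
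\[
\sum_{t=1}^{t_0}\Bigl(\frac1{r_t\eps^2}+\frac k{n_tr_t\eps^4}\Bigr)
\lesssim\frac1{n\eps^2}+\frac{(\log M)^{1/4}}{m\eps^2}+\frac k{nr\eps^4}.
\]
Since $n\eps^2\ge\sqrt{\kappa k}$, this probability is at most $1/6$ for large $\kappa$.

These stages use $O(Mn)$ calls and $O(m)$ real observations, and they leave at most $2^{1-t_0}M$ survivors. Give each survivor $n'=2^{t_0}n\ge n\log M$ fresh calls, and take $m$ fresh real observations. For large $\kappa$, the pair $(n',m)$ satisfies the conditions of Theorem~\ref{thm:upper} with $\delta=1/6$. That theorem identifies $i$ among the survivors, at a further cost of at most $2Mn$ calls.\qed

\end{document}
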